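# A short proof of the root and symmetry theorems for moments of moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assiotis, Eriksson and Ni used Gelfand–Tsetlin polytopes and Ehrhart–Macdonald reciprocity to find the integer roots and a reflection symmetry of the unitary and symplectic "moments of moments" polynomials. We give a single short proof for both groups, using only Weyl's integration formula, Vandermonde determinants and the one-variable residue theorem. The same argument proves polynomiality, and it settles the orthogonal case, which they left open.

## 1. The theorem

Let $k,q$ be positive integers. Let $g$ be Haar distributed on $U(N)$, on the compact symplectic group $Sp(2N)$, or on $SO(2N)$. The *moments of moments* are

$$
\mathrm{MoM}(N)=\mathbb E\left[\left(\frac1{2\pi}\int_0^{2\pi}\bigl|\det(I-ge^{-i\theta})\bigr|^{2q}\,d\theta\right)^{k}\right].
$$

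Put $m=kq$ and $n=2m$, and fix the following notation.

| group | $h$ | $d$ | $r$ | $L$ |
|---|---|---|---|---|
| $U(N)$ | $n$ | $m^2$ | $k-1$ | $N+m$ |
| $Sp(2N)$ | $n+1$ | $m(2m+1)$ | $k$ | $2N+n+1$ |
| $SO(2N)$ | $n-1$ | $m(2m-1)$ | $k$ | $2N+n-1$ |

Thus $L$ is $N+h/2$ or twice this number. For $SO$ we exclude $k=q=1$ throughout. In that case $\mathrm{MoM}(N)=2(N+1)$ by [ABK], and the statement below fails.

**Theorem.** *There is a polynomial $P$ with $P(N)=\mathrm{MoM}(N)$ for all $N\ge1$. It satisfies*

$$
P\left(-\tfrac h2+s\right)=(-1)^{d-r}\,P\left(-\tfrac h2-s\right)\qquad(s\in\mathbb C),\tag{1}
$$

*and its integer roots are exactly $-1,-2,\dots,-(h-1)$.*

### Previous work

Polynomiality is due to Bailey and Keating [BK] for $U$, and to Assiotis, Bailey and Keating [ABK] for $Sp$ and $SO$. These papers also show that $\deg P=d-r$, which we neither use nor reprove.

For $U$ and $Sp$, the roots and the symmetry were predicted by Bailey [B] and proved by Assiotis, Eriksson and Ni [AEN, Theorems 1.2 and 1.3]. Theirs is the only earlier proof I know. It needs:

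1. an expression for $\mathrm{MoM}(N)$ as a count of constrained Gelfand–Tsetlin patterns [AK, ABK], derived from the character formulas of [BG];
2. the dimension and interior of the resulting polytopes, which for $Sp$ rest on a substantial argument in [ABK];
3. polynomiality, as a separate input, since the polytopes are in general not integral;
4. Ehrhart's theorem and Ehrhart–Macdonald reciprocity;
5. a pigeonhole argument and a bijection for each group.

The statement for $SO$ is proposed in [AEN, Remark 1.7]. It is left unproved there because the method would need reciprocity for a polyhedral complex. I know of no later proof.

### What is new

Our proof uses none of these five ingredients. It replaces them with one Laurent expansion (Lemma 1) and one contour shift (Lemma 2), and it treats all three groups at once.

The idea is as follows. Up to the constant $(2i)^{-d}$, the classical formula for an average of characteristic polynomials contains $i$ and $N$ only in the combination $iL$. Merging two variables preserves this form. Integrating out a variable also preserves it, apart from one factor $i$ from the residue theorem. Hence

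$$
\mathrm{MoM}(N)=i^{\,r-d}\,Q(iL)\quad\text{for a real polynomial }Q.
$$

The symmetry now follows because $\mathrm{MoM}(N)$ is real. The roots appear because the computation is valid for all $L\ge0$, and the integrand vanishes identically when $-h<N<0$.

Merging variables in the classical formula is the approach to polynomiality in [BK, ABK]. Taking residues one variable at a time is a known route to reciprocity laws; see Stanley [S], Beck and Develin [BD], and the residue formulas of Szenes and Vergne [SV]. We use no result from these papers.

## 2. The classical formula

Write the eigenvalues of $g$ as $e^{2i\phi_l}$ for $U$, and as $e^{\pm2i\phi_l}$ otherwise, where $1\le l\le N$. Put

$$
Z(y)=\prod_{l}2\sin(y-\phi_l)\quad(U),\qquad
Z(y)=\prod_l(2\cos2y-2\cos2\phi_l)\quad(Sp,\ SO).
$$

For real $y$ we have $Z(y)^2=|\det(I-ge^{-2iy})|^2$.

For **every** integer $N$, define a symmetric function of $x=(x_1,\dots,x_n)$ by

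$$
F_N(x)=(2i)^{-d}\sum_{\varepsilon}e^{iL\,\varepsilon\cdot x}\prod_{(a,b)}\csc(\varepsilon_ax_a+\varepsilon_bx_b).\tag{2}
$$

Here $\varepsilon\in\{\pm1\}^n$, and the ranges are as follows.

- For $U$: all $\varepsilon$ with $\sum_a\varepsilon_a=0$, and all pairs $a<b$ with $\varepsilon_a\neq\varepsilon_b$.
- For $Sp$: all $\varepsilon$, and all pairs $a\le b$.
- For $SO$: all $\varepsilon$, and all pairs $a<b$.

Each product has $d$ factors.

**Proposition.**

(a) *$F_N$ is entire for every $N\in\mathbb Z$.*

(b) *$F_N=0$ for $-h<N<0$, and $F_0$ is a positive constant.*

(c) *$F_N(x)=\mathbb E[Z(x_1)\cdots Z(x_n)]$ for $N\ge1$.*

Part (c) is the formula of Conrey, Farmer, Keating, Rubinstein and Snaith [CFKRS]. Parts (a) and (b) are read off from its standard expression as a ratio of determinants. For completeness, the Appendix proves all three.

## 3. Two lemmas

We first name the places where poles can occur. The *nodes* in $t\ge0$ variables are the affine functions in the set

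$$
X_t=\{0,x_1,\dots,x_t\}+\pi\mathbb Z\quad(U),\qquad
X_t=\{0,\tfrac\pi2,\pm x_1,\dots,\pm x_t\}+\pi\mathbb Z\quad(Sp,\ SO).
$$

An *amplitude* in $x_1,\dots,x_t$ is a finite linear combination, with real coefficients independent of $N$, of products

$$
(iL)^{p}\,\csc^{(p_1)}(\ell_1)\cdots\csc^{(p_\nu)}(\ell_\nu),\qquad p,p_1,\dots,p_\nu\in\mathbb Z_{\ge0}.
$$

Here $\csc^{(j)}$ is the $j$-th derivative of $1/\sin$. In each product we require that:

- every $\ell_e$ is a difference of two nodes, with $\sin\ell_e\not\equiv0$;
- the linear parts of $\ell_1,\dots,\ell_\nu$ **span** the space of linear forms in $x_1,\dots,x_t$.

An amplitude in zero variables is simply a real polynomial in $iL$.

For $t\geq1$, write $x'=(x_1,\dots,x_{t-1})$. Call $x'$ *generic* if no nonconstant difference of two nodes of $X_{t-1}$ takes a value in $\pi\mathbb Z$ at $x'$.

**Lemma 1.** *Let $A$ be an amplitude in $t$ variables, let $\alpha\in\mathbb Z^t$, and let $u\in X_{t-1}$. For generic $x'$, the Laurent expansion of $e^{iL\alpha\cdot x}A(x)$ at $x_t=u$ has the form*

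$$
e^{iL\,\alpha\cdot(x',u)}\sum_jA_j(x')\,(x_t-u)^j,
$$

*where every $A_j$ is an amplitude in $t-1$ variables.*

*Proof.* We may assume that $A$ is a single product. Put $x_t=u+z$ and multiply the series of the factors. The exponential gives

$$
e^{iL\alpha\cdot(x',u)}\sum_{j\geq0}(iL)^j(\alpha_tz)^j/j!.
$$

Each $\ell_e$ becomes $\ell_e'+c_ez$, where $c_e\in\mathbb Z$ and $\ell'_e=\ell_e(x',u)$ is a difference of two nodes of $X_{t-1}$. There are two cases.

- If $\sin\ell_e'\not\equiv0$, the factor is $\sum_{j\geq0}\csc^{(p_e+j)}(\ell_e')\,(c_ez)^j/j!$.
- Otherwise $\ell'_e$ is a constant in $\pi\mathbb Z$, and $c_e\ne0$. The factor is $\pm\csc^{(p_e)}(c_ez)$, whose Laurent coefficients are real numbers.

The linear parts of all the $\ell'_e$ span, since they are the restrictions of a spanning set to a hyperplane. Those in the second case are zero, so those in the first case still span. ∎

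Consider a family of functions $f_N(x_1,\dots,x_t)$ indexed by the integers $N\ge-h/2$, so that $L\geq0$. Call the family *good* if every $f_N$ is entire and, as meromorphic functions,

$$
f_N(x)=\sum_{\alpha\in(2\mathbb Z)^t}e^{iL\alpha\cdot x}A_\alpha(x)\tag{3}
$$

for a fixed finite collection of amplitudes $A_\alpha$.

**Lemma 2.** *If $f_N$ is good in $t\ge1$ variables, then $\dfrac1{2\pi i}\displaystyle\int_0^{2\pi}f_N\,dx_t$ is good in $t-1$ variables.*

*Proof.* The integral is entire in $x'$, so it suffices to establish (3) for generic real $x'$. Fix such an $x'$, and regard each term of (3) as a $2\pi$-periodic meromorphic function of $x_t$.

Its poles solve equations $\sin\ell_e=0$, so they are real and lie at nodes $u\in X_{t-1}$. (The node $\pi/2$ accounts for the case $\ell_e\in\pm2x_t+\pi\mathbb Z$.) By the spanning condition, each product in $A_\alpha$ has a factor involving $x_t$. Therefore $A_\alpha\to0$ as $\operatorname{Im}x_t\to\pm\infty$, uniformly in $\operatorname{Re}x_t$.

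Since $f_N$ is entire and periodic, we may integrate over a period of the line $\operatorname{Im}x_t=-1$ instead. There we treat the terms separately.

If $\alpha_t<0$, move the line down to $-i\infty$. It meets no pole, and the exponential stays bounded because $L\ge0$. So the term contributes zero.

If $\alpha_t\ge0$, move the line up to $+i\infty$. The exponential again stays bounded, and we collect all the residues in a period. Hence

$$
\frac1{2\pi i}\int_0^{2\pi}f_N\,dx_t
=\sum_{\alpha:\ \alpha_t\ge0}\ \sum_{u\in X_{t-1}/2\pi\mathbb Z}
\operatorname*{Res}_{x_t=u}\ e^{iL\alpha\cdot x}A_\alpha(x).
$$

This sum is finite. By Lemma 1, each residue is an amplitude times

$$
e^{iL\alpha\cdot(x',u)}=e^{iL\alpha_tc}\,e^{iL\alpha'\cdot x'},
$$

where $c$ is the constant term of $u$ and $\alpha'\in(2\mathbb Z)^{t-1}$. Since $\alpha_t$ is even, $e^{iL\alpha_tc}$ is a sign independent of $N$. Indeed, for $U$ we have $\alpha_tc\in2\pi\mathbb Z$. For $Sp$ and $SO$ we have $\alpha_tc\in\pi\mathbb Z$, and $L$ is always odd. ∎

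## 4. Proof of the theorem

Let $f_N(y_1,\dots,y_r)$ be $F_N$ evaluated at $y_1,\dots,y_k$, each repeated $2q$ times, where for $U$ we set $y_k=0$. Define

$$
J(N)=\frac1{(2\pi)^r}\int_{[0,2\pi]^r}f_N(y)\,dy,
$$

with no integration if $r=0$. By part (c) of the Proposition and Fubini's theorem, $J(N)=\mathrm{MoM}(N)$ for $N\ge1$. Setting $y_k=0$ is harmless for $U$, because (2) is then periodic and invariant under a common translation of all its variables. Together with part (b), this gives

$$
J(N)>0\quad(N\ge0),\qquad J(N)=0\quad(-h<N<0).\tag{4}
$$

**Step 1: the family $(2i)^df_N$ is good.** Each product in (2) is an amplitude, provided that for $U$ we first put $x_n=0$. Only the spanning condition needs checking.

- For $U$, the forms are the differences $\pm(x_a-x_b)$ along the edges of a complete bipartite graph on $\{1,\dots,n\}$. They span because this graph is connected.
- For $Sp$, they include $2\varepsilon_ax_a$ for every $a$.
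- For $SO$, we have $n\ge4$. With $\xi_a=\varepsilon_ax_a$ and distinct $a,b,c$, we have $2\xi_a=(\xi_a+\xi_b)+(\xi_a+\xi_c)-(\xi_b+\xi_c)$.

Take $y_j=x_j$ for $j\le r$, and set each remaining variable equal to the appropriate $y_j$, starting from the last. The function is entire, so each substitution amounts to taking a Laurent coefficient of order zero. We may take that coefficient term by term, using Lemma 1. At the end, each $\alpha_j$ is a sum of $2q$ signs and is therefore even.

**Step 2: polynomiality.** Apply Lemma 2 $r$ times. The result is good in zero variables, so there is a real polynomial $Q$ with

$$
J(N)=i^{\,r-d}\,Q(iL)\qquad\text{for all integers }N\ge-h/2.
$$

The right side is a polynomial $P(N)$. Since $L$ is a fixed real multiple of $N+h/2$, it has the form

$$
P\left(-\tfrac h2+s\right)=\sum_j i^{\,j+r-d}\,b_j\,s^j,\qquad b_j\in\mathbb R.
$$

**Step 3: symmetry.** The polynomial $P$ is real at every positive integer, so it has real coefficients. Hence $b_j=0$ unless $j\equiv d-r\pmod2$. This is (1).

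**Step 4: roots.** By (4), an integer $N\ge-h/2$ is a root of $P$ if and only if $N<0$. By (1), the set of roots is invariant under $N\mapsto-h-N$. So the integer roots are exactly the integers with $-h<N<0$. ∎

**Example.** For $U$ with $k=2$ and $q=1$, we have $L=N+2$ and

$$
f_N(y)=\tfrac1{16}\left(e^{2iLy}-2+e^{-2iLy}\right)\csc^4y+\tfrac14L^2\csc^2y.
$$

In Lemma 2 only the term containing $e^{2iLy}$ contributes. Its residue at each of $0$ and $\pi$ is $\frac1{12}\bigl((iL)^3+iL\bigr)$. Thus

$$
\mathrm{MoM}(N)=\frac i6\bigl((iL)^3+iL\bigr)=\frac{(N+1)(N+2)(N+3)}6,
$$

in agreement with [BK].

## Appendix: proof of the classical formula

This is the standard determinant calculation; compare [CFKRS, §2] and [BG].

Put $S(y)=2i\sin y$. For $y=(y_1,\dots,y_t)$, Vandermonde's identity gives

$$
V(y):=\det\bigl[e^{i(2j-t-1)y_a}\bigr]_{j,a=1}^t=\prod_{a<b}S(y_b-y_a).
$$

Define $\Delta_t=V$ for $U$, and

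$$
\begin{aligned}
\Delta_t(y)&=\det\bigl[S(2jy_a)\bigr]_{j,a=1}^t=V(y)\prod_{a\le b}S(y_a+y_b)&&(Sp),\\
\Delta_t(y)&=\det\bigl[2\cos(2(j-1)y_a)\bigr]_{j,a=1}^t=2V(y)\prod_{a<b}S(y_a+y_b)&&(SO).
\end{aligned}
$$

These two evaluations are Vandermonde's identity in the variables $2\cos2y_a$, because $S(y_b-y_a)S(y_b+y_a)=2\cos2y_b-2\cos2y_a$. For $Sp$, first remove the factor $S(2y_a)$ from column $a$.

For $N\in\mathbb Z$, let $D_N(x)$ be the $n\times n$ determinant whose rows are the following functions of $y$, evaluated at $x_1,\dots,x_n$.

- For $U$: $e^{i(-L+2j-m-1)y}$ for $1\le j\le m$, followed by $e^{i(L+2j-m-1)y}$ for $1\le j\le m$.
- For $Sp$: $S(2(N+j)y)$ for $1\le j\le n$.
- For $SO$: $2\cos(2(N+j-1)y)$ for $1\le j\le n$.

In particular $D_0=\Delta_n$. Let $\gamma=2$ for $SO$ and $\gamma=1$ otherwise. We claim that

$$
F_N=\gamma\,D_N/D_0\qquad(N\in\mathbb Z).\tag{5}
$$

For $U$, let $x^\pm$ be the subvector of $x$ on which $\varepsilon_a=\pm1$, and let $w_\varepsilon$ be the sign of the permutation taking $x$ to $(x^-,x^+)$. Laplace expansion along the first $m$ rows, and antisymmetry of $V$, give

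$$
D_N=\sum_\varepsilon w_\varepsilon\,e^{iL\varepsilon\cdot x}\,V(x^-)V(x^+),\qquad D_0=w_\varepsilon V(x^-,x^+).
$$

For $Sp$ and $SO$, row $j$ is $e^{i(L+2j-n-1)y}\mp e^{-i(L+2j-n-1)y}$, respectively. Put $\varepsilon x=(\varepsilon_ax_a)_a$, and let $w_\varepsilon=\prod_a\varepsilon_a$ for $Sp$ and $w_\varepsilon=1$ for $SO$. Linearity in the columns, and parity in each variable, give

$$
D_N=\sum_\varepsilon w_\varepsilon\,e^{iL\varepsilon\cdot x}\,V(\varepsilon x),\qquad D_0=w_\varepsilon\Delta_n(\varepsilon x).
$$

In all cases, dividing term by term and using the product formulas proves (5).

**(a)** For $U$, the determinant $D_N$ is an exponential times an alternating polynomial in the variables $e^{2ix_a}$. For $SO$, it is an alternating polynomial in the variables $\cos2x_a$. For $Sp$, it is such a polynomial times $\prod_aS(2x_a)$. An alternating polynomial is divisible by the Vandermonde product, so $D_N/D_0$ is entire.

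**(b)** By (5), $F_0=\gamma$. If $-h<N<0$, then $D_N=0$ for the following reasons.

- For $U$, we have $|L|<m$, so the two blocks share a row.
- For $Sp$, row $j=-N$ is zero.
- For $SO$, rows $j=-N$ and $j=2-N$ are equal.

**(c)** Let $N\ge1$. By Weyl's integration formula, we may compute the expectation by giving $\phi\in[0,2\pi]^N$ the density proportional to $|\Delta_N(\phi)|^2$. Put $\sigma=(-1)^{mN}$ for $U$ and $\sigma=1$ otherwise. The product formulas give

$$
\Delta_N(\phi)\,D_0(x)\prod_{a=1}^nZ(x_a)=\sigma\gamma\,\Delta_{N+n}(\phi,x).\tag{6}
$$

The row functions of $\Delta_{N+n}$ are orthogonal on $[0,2\pi]$, and they are those of $\Delta_N$ together with those of $D_N$. Expand $\Delta_{N+n}(\phi,x)$ along its first $N$ columns. One term is $\sigma\Delta_N(\phi)D_N(x)$, and every other term is orthogonal to $\Delta_N(\phi)$. Multiplying (6) by $\overline{\Delta_N(\phi)}$, integrating and normalising therefore gives

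$$
D_0(x)\,\mathbb E\prod_{a=1}^nZ(x_a)=\gamma D_N(x).
$$

By (5), this proves (c). ∎
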